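\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\symm{\mathfrak{S}}
\def\maj{\mathrm{maj}}
\def\fmaj{\mathrm{fmaj}}
\def\Des{\mathrm{Des}}
\def\Hilb{\mathrm{Hilb}}
\def\Gal{\mathrm{Gal}}
\def\tr{\mathrm{tr}}

\begin{document}

\title[A short proof of bimahonian sieving]
{A short proof of bicyclic sieving for bimahonian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barcelo, Reiner and Stanton showed that the bimahonian distributions
$W^\sigma(t,q)$ of a complex reflection group $W$ exhibit bicyclic sieving.
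We give a short proof that starts from the definition of a reflection group.
A single induction on degree takes the place of the theorems of
Chevalley--Shephard--Todd, Steinberg and Springer behind the earlier proofs.
The descriptions of $W^\sigma(t,q)$ by diagonal invariants and by the
flag-major index are obtained from the same starting point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro-section}

The purpose of this note is to give an elementary proof of the bicyclic
sieving theorem of Barcelo, Reiner and Stanton \cite{BRS}
(Theorem~\ref{biCSP-theorem} below). The proof consists of one lemma
(Lemma~\ref{orbit-lemma}) and a computation of traces. The two other main
results of \cite{BRS} (Theorems~\ref{invariant-theorem} and
\ref{fmaj-theorem}) are not needed for it, and are proved afterward.
We begin with the statements, numbered as in \cite{BRS}, and their history.

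\subsection{Coinvariants and fake degrees}

Let $V=\CC^n$, and let $W \subset GL(V)$ be a {\it complex reflection group}.
That is, $W$ is finite and is generated by its {\it reflections}, the elements
whose fixed space is a hyperplane. It acts on the polynomial ring $S=\CC[V]$ by
$(uf)(x)=f(u^{-1}x)$. Let $I$ be the ideal generated by the homogeneous
invariants of positive degree, and let $A=S/I=\bigoplus_i A_i$ be the
{\it coinvariant algebra}. For $u \in W$, expand the graded trace of $u$ on $A$
in the irreducible characters $\chi^\lambda$ of $W$:
\begin{equation}
\label{graded-trace}
P_u(q):=\sum_{i \geq 0} \tr(u \mid A_i)\, q^i
       =\sum_\lambda f^\lambda(q)\, \chi^\lambda(u).
\end{equation}
This defines the {\it fake degrees} $f^\lambda(q)$, whose coefficients are
the multiplicities of $\lambda$ in the $A_i$.

\subsection{The bimahonian distribution}

Let $m$ be the exponent of $W$, and fix
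$\sigma \in \Gal(\QQ[e^{2\pi i/m}]/\QQ)$. Write $\sigma(\lambda)$ and
$\overline{\lambda}$ for the irreducibles with characters
$\sigma \circ \chi^\lambda$ and $\overline{\chi^\lambda}$.

\begin{definition}[\cite{BRS}]
\label{bimahonian-defn}
The {\it $\sigma$-bimahonian distribution} of $W$ is
$$
W^\sigma(t,q):=\sum_\lambda f^{\sigma(\lambda)}(t)\, f^{\overline{\lambda}}(q).
$$
\end{definition}

For $W=\symm_n$ this is the joint distribution of $\maj(w)$ and $\maj(w^{-1})$.
Two further descriptions are given in \cite{BRS}. For the first, choose
coordinates in which the matrices of $W$ have entries in $\QQ[e^{2\pi i/m}]$,
as one may by \cite[\S 12.3]{Serre}. Applying $\sigma$ to the entries gives
groups $W^\sigma=\sigma(W)$ and
$\Delta=\{(u,\sigma(u)) : u \in W\} \subset W \times W^\sigma$.

\begin{theorem}[\cite{BRS}]
\label{invariant-theorem}
The bigraded ring
$\CC[V \oplus V]^{\Delta}/\bigl(\CC[V \oplus V]^{W \times W^\sigma}_+\bigr)$
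has Hilbert series $W^\sigma(t,q)$.
\end{theorem}

The second uses the {\it flag-major index} $\fmaj$, recalled in
Section~\ref{fmaj-section}. Adin and Roichman \cite{AdinRoichman} introduced
this statistic and treated the case $\sigma=1$.

\begin{theorem}[\cite{BRS}]
\label{fmaj-theorem}
If $W=\ZZ/d\ZZ \wr \symm_n$, then for every $\sigma$,
$$
W^\sigma(t,q)=\sum_{w \in W} q^{\fmaj(w)}\, t^{\fmaj(\sigma(w^{-1}))}.
$$
\end{theorem}

\subsection{Bicyclic sieving}

Following Springer \cite{Springer}, call $v \in V$ {\it regular} if no
reflection of $W$ fixes it. If $c \in W$ and $cv=\omega v$ for some regular
$v \neq 0$, then $c$ is a {\it regular element} with {\it regular eigenvalue}
$\omega$. The main theorem is a two-variable instance of the cyclic sieving
phenomenon of Reiner, Stanton and White \cite{RSWhite}.

\begin{theorem}[\cite{BRS}]
\label{biCSP-theorem}
Let $c,c' \in W$ be regular elements of orders $k,\ell$, with regular
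eigenvalues $\omega,\omega'$, and let $s$ be an integer with
$\sigma(\omega)=\omega^s$. Let
$C \times C'=\langle c \rangle \times \langle c' \rangle$ act on $W$
by\footnote{This is the action for which the theorem is proved in
\cite[\S 4]{BRS}. The introduction of the arXiv version misprints $c'$ as
$\sigma(c')$; see Example~\ref{cyclic-example}.}
$$
(c,c') \cdot w:=c^s\, w\, (c')^{-1}.
$$
\begin{enumerate}
\item[(i)] For all integers $i,j$,
$$
W^\sigma(\omega^{-i},(\omega')^{-j})=|\{w \in W : (c^i,(c')^j) \cdot w=w\}|.
$$
\item[(ii)] Write
$$
W^\sigma(t,q) \equiv \sum_{i=0}^{k-1}\sum_{j=0}^{\ell-1} a(i,j)\, t^i q^j
\mod (t^k-1,\,q^\ell-1).
$$
Then $a(i,j)$ counts the $C \times C'$-orbits in $W$ on whose stabilizers the
character
$\rho^{(i,j)}:(c^e,(c')^{e'}) \mapsto \omega^{-ie}(\omega')^{-je'}$
is trivial.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs}

The proof in \cite{BRS} applies column orthogonality to Springer's formula
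$\chi^\lambda(c)=f^\lambda(\omega^{-1})$, which is quoted from
\cite[Prop.~4.5]{Springer} and carries the difficulty.

The closest earlier work is that of Oh and Rhoades \cite{OhRhoades}. They obtain
both Springer's formula and Theorem~\ref{biCSP-theorem} by identifying $A$
with the functions on the orbit $Wv$ of a regular vector. This idea goes back to
Kostant \cite{Kostant}; see also Reiner, Stanton and Webb \cite{RSWebb}.
In \cite[\S 3.1]{OhRhoades} the identification is made by the dimension count
\begin{equation}
\label{dimension-count}
\dim A=|W|=|Wv|,
\end{equation}
in which each equality is a substantial theorem.
\begin{enumerate}
\item[$\bullet$]
The first belongs to the theory of Chevalley \cite{Chevalley} and Shephard and
Todd \cite{ShephardTodd}. There one shows that $S^W$ is a polynomial ring over
which $S$ is free, and finds the rank by Galois theory or Molien series.
\item[$\bullet$]
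The second comes from Steinberg's theorem \cite[Thm.~1.5]{Steinberg} that the
stabilizer of a vector is generated by reflections. (In \cite{OhRhoades} this
equality is the definition of regularity, so Steinberg's theorem enters when one
passes to the hypothesis of Theorem~\ref{biCSP-theorem}.)
\end{enumerate}

We keep the orbit, but assume neither equality. The observation is that if $f$
vanishes on a regular orbit, then so does each of its divided differences. This
identifies $A$ with the functions on $Wv$ directly, and both equalities in
\eqref{dimension-count} follow on varying $v$. Beyond linear algebra, the proof
of Theorem~\ref{biCSP-theorem} then needs only Maschke's theorem and basic facts
about characters.

The device of taking divided differences, inducting on degree and averaging is
Chevalley's \cite{Chevalley}, who applied it to relations among invariants.
McDaniel \cite[\S 2]{McDaniel} uses a similar induction, together with freeness,
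to show that $S \otimes_{S^W} S$ is reduced. Our contribution is to apply the
device to the polynomials vanishing on one orbit, a step we have not seen
elsewhere. The statements it yields, Lemma~\ref{orbit-lemma} and
Proposition~\ref{trace-prop}, are classical.

\section{Polynomials on a regular orbit}
\label{orbit-section}

Using Maschke's theorem in each degree, choose a graded $W$-stable subspace $H$
with $S=H \oplus I$. Thus $H \cong A$ as graded representations of $W$.

\begin{lemma}
\label{orbit-lemma}
Let $v$ be regular. Then restriction is an isomorphism from $H$ onto the space
of all functions $Wv \to \CC$, and $|Wv|=|W|$.
\end{lemma}

\begin{proof}
{\it Surjectivity.}
Each homogeneous polynomial has the form $h+\sum_j g_j p_j$, with $h \in H$, the
$g_j$ invariant, and the $p_j$ homogeneous of lower degree. By induction,
\begin{equation}
\label{spanning}
H \text{ generates } S \text{ as an } S^W\text{-module}.
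\end{equation}
Invariants are constant on $Wv$, so every polynomial agrees on $Wv$ with an
element of $H$. By interpolation, every function on $Wv$ comes from a polynomial.

\vskip .05in
\noindent
{\it Injectivity.}
Write $f_i$ for the homogeneous component of $f$ of degree $i$. Since $H$ is
graded and $H \cap I=0$, it suffices to prove the following, by induction on $e$:
$$
\text{if } f=f_0+\cdots+f_e \text{ vanishes on } Wv, \text{ then } f_e \in I.
$$
For $e=0$ one has $f=0$. Let $e>0$, let $r \in W$ be a reflection, and let
$\alpha$ be a linear form defining its hyperplane. As $f-rf$ vanishes on this
hyperplane,
$$
f-rf=\alpha g \quad \text{for some } g=g_0+\cdots+g_{e-1} \in S.
$$
Both $f$ and $rf$ vanish on $Wv$. The form $\alpha$ vanishes nowhere on $Wv$,
since otherwise some reflection $w^{-1}rw$ would fix $v$. Hence $g$ vanishes on
$Wv$, and by induction
$$
f_e-rf_e=\alpha g_{e-1} \in I.
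$$
So the class of $f_e$ in $S/I$ is fixed by every reflection, and therefore by
$W$. Thus $f_e$ is congruent modulo $I$ to its average
$\frac{1}{|W|}\sum_{w} wf_e$, which lies in $I$ because it is a homogeneous
invariant of degree $e>0$.

\vskip .05in
\noindent
{\it Size of the orbit.}
We now know that all regular orbits have the same size, namely $\dim H$.
Any vector outside the finitely many proper subspaces $\ker(w-1)$, for
$1 \neq w \in W$, is regular and has an orbit of size $|W|$.
\end{proof}

In particular $A$ is finite-dimensional, so the series in \eqref{graded-trace}
are polynomials.

\section{Regular elements and proof of Theorem~\ref{biCSP-theorem}}
\label{sieving-section}

Computing one trace on the two sides of the isomorphism in
Lemma~\ref{orbit-lemma} gives Springer's formula, in the following form.

\begin{proposition}
\label{trace-prop}
If $c$ is regular with regular eigenvalue $\omega$, then for all $u \in W$,
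$$
P_u(\omega)=|\{w \in W : u=wcw^{-1}\}|.
$$
\end{proposition}

\begin{proof}
Let $cv=\omega v$ with $v \neq 0$ regular. The substitution
$f(x) \mapsto f(\omega u^{-1}x)$ acts on $H_i$ as $\omega^i u$, so its trace on
$H$ is $P_u(\omega)$. On the other hand, $x \mapsto \omega u^{-1}x$ permutes
$Wv$, sending $wv$ to $u^{-1}wc\,v$. By Lemma~\ref{orbit-lemma}, the trace equals
the number of fixed points of this permutation, and the points $wv$ are distinct.
So the trace counts the $w$ with $u^{-1}wc=w$.
\end{proof}

Next we express $W^\sigma(t,q)$ through the $P_u$. Since a regular vector has
trivial stabilizer, $c$ and $\omega$ have the same order, as do $c'$ and
$\omega'$. Hence the action in Theorem~\ref{biCSP-theorem} does not depend on the
choice of $s$, and from now on we take $s$ such that $\sigma(\zeta)=\zeta^s$ for
{\it all} $m^{th}$ roots of unity $\zeta$. Summing over eigenvalues gives
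$\sigma(\chi(u))=\chi(u^s)$ for every character $\chi$ of $W$. By
\eqref{graded-trace} and orthogonality,
$$
f^{\sigma(\lambda)}(t)
 =\frac{1}{|W|}\sum_{u \in W} P_u(t)\, \overline{\chi^{\sigma(\lambda)}(u)}
 =\frac{1}{|W|}\sum_{u \in W} P_u(t)\, \chi^{\overline{\lambda}}(u^s).
$$
Multiplying by $f^{\overline{\lambda}}(q)$ and summing over $\lambda$ yields
\begin{equation}
\label{average-formula}
W^\sigma(t,q)=\frac{1}{|W|}\sum_{u \in W} P_u(t)\, P_{u^s}(q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{biCSP-theorem}]
One has
$$
\begin{aligned}
W^\sigma(\omega,\omega')
 &=\frac{1}{|W|}\sum_{u \in W} P_u(\omega)\, P_{u^s}(\omega') \\
 &=\frac{1}{|W|}\sum_{w \in W} P_{wc^sw^{-1}}(\omega') \\
 &=P_{c^s}(\omega') \\
 &=|\{w \in W : c^s=wc'w^{-1}\}|.
\end{aligned}
$$
Here the first line is \eqref{average-formula}, the second and fourth are
Proposition~\ref{trace-prop} for $c$ and for $c'$, and the third holds because
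conjugate elements have equal traces.

Now $c^{-i}$ and $(c')^{-j}$ are also regular, with regular eigenvalues
$\omega^{-i}$ and $(\omega')^{-j}$. Applied to them, the identity says that
$W^\sigma(\omega^{-i},(\omega')^{-j})$ counts the $w$ with
$c^{-si}=w(c')^{-j}w^{-1}$, that is, with $c^{si}w(c')^{-j}=w$. This is (i).

By (i), the permutation character of $C \times C'$ on $W$ is
$\sum_{i,j} a(i,j)\rho^{(i,j)}$, and the $\rho^{(i,j)}$ with $0 \leq i<k$ and
$0 \leq j<\ell$ are distinct linear characters. By Frobenius reciprocity, an
orbit contributes one copy of $\rho^{(i,j)}$ if $\rho^{(i,j)}$ is trivial on its
stabilizer, and none otherwise. This is (ii).
\end{proof}

\begin{example}
\label{cyclic-example}
Let $W$ be the group of $d^{th}$ roots of unity acting on $V=\CC$. Then $H$ is
spanned by $1,x,\ldots,x^{d-1}$, and Lemma~\ref{orbit-lemma} asserts that a
Vandermonde matrix is invertible.

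Take $d=3$, $s=-1$ and $c=c'=\omega=\omega'=e^{2\pi i/3}$. Then
$W^\sigma(t,q)=1+tq+t^2q^2$ vanishes at $t=q=\omega^{-1}$, and indeed
$w \mapsto c^s w (c')^{-1}=\omega^{-2}w$ has no fixed points. By contrast,
$w \mapsto c^s w\, \sigma(c')^{-1}$ is the identity, so $c'$ cannot be replaced
by $\sigma(c')$ in Theorem~\ref{biCSP-theorem}.
\end{example}

\section{Diagonal invariants and proof of Theorem~\ref{invariant-theorem}}
\label{invariants-section}

This section follows \cite[\S 2]{BRS}, except that the comparison of $W$ with
$W^\sigma$ is made without basic invariants or the Cohen--Macaulay property.
Identify $\CC[V \oplus V]$ with $S \otimes S$, where $t$ and $q$ record the
degrees in the first and second factors. Put
$$
D=(S \otimes S)^\Delta, \qquad
M=(S \otimes S)^{W \times W^\sigma}_+=(S^W \otimes S^{W^\sigma})_+ .
$$

\vskip .1in
\noindent
{\bf Theorem~\ref{invariant-theorem} (restated).}
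{\it One has $\Hilb(D/MD;\,t,q)=W^\sigma(t,q)$.}

\begin{proof}
The quotient of $S \otimes S$ by the ideal $M(S \otimes S)$ is
$A \otimes A^\sigma$, where $A^\sigma$ is the coinvariant algebra of $W^\sigma$.
Averaging over $\Delta$ is a $D$-linear projection of $S \otimes S$ onto $D$, and
it carries this ideal onto $MD$. Hence
$$
D/MD \cong (A \otimes A^\sigma)^\Delta.
$$
Extend $\sigma$ to a field automorphism of $\CC$ and apply it to the coefficients
of polynomials. Since $\sigma(uf)=\sigma(u)\sigma(f)$, this takes $S^W$ onto
$S^{W^\sigma}$ and induces a graded $\sigma$-semilinear bijection
$A \to A^\sigma$ intertwining $u$ with $\sigma(u)$. Therefore
$$
\tr(\sigma(u) \mid A^\sigma_j)=\sigma(\tr(u \mid A_j))=\tr(u^s \mid A_j).
$$
The dimension of a space of invariants is the average of the traces, so
\begin{equation}
\label{tensor-hilb}
\Hilb((A \otimes A^\sigma)^\Delta;\,t,q)
 =\frac{1}{|W|}\sum_{u \in W} P_u(t)\, P_{u^s}(q)=W^\sigma(t,q)
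\end{equation}
by \eqref{average-formula}.
\end{proof}

\section{Wreath products, bipartite partitions, and proof of
Theorem~\ref{fmaj-theorem}}
\label{fmaj-section}

The proof of Theorem~\ref{fmaj-theorem} in \cite{BRS} uses Stembridge's tableau
formula for fake degrees and a colored Robinson--Schensted correspondence.
Both can be avoided by counting a monomial basis of $D$ with the sorting
bijection of Garsia and Gessel \cite{GarsiaGessel}. This method is not new.
Adin and Roichman \cite{AdinRoichman} relied on \cite{GarsiaGessel} for
$\sigma=1$, and colored forms of the bijection appear in Biagioli and Zeng
\cite{BiagioliZeng} and in Caselli \cite{Caselli}, who also extends
Theorem~\ref{fmaj-theorem} beyond wreath products. We check that the bijection
accommodates $\sigma$, and that Lemma~\ref{orbit-lemma} supplies the one
algebraic fact required, which is Chevalley's freeness theorem.

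\begin{proposition}
\label{free-prop}
For any complex reflection group $W$, the multiplication map
$S^W \otimes H \to S$ is an isomorphism.
\end{proposition}

\begin{proof}
It is onto by \eqref{spanning}. Suppose $\sum_j g_j h_j=0$, with $g_j \in S^W$
and $\{h_j\}$ a basis of $H$. For regular $v$, the element $\sum_j g_j(v)h_j$ of
$H$ vanishes on $Wv$, so all $g_j(v)=0$ by Lemma~\ref{orbit-lemma}. Regular
vectors are dense in $V$, so all $g_j=0$.
\end{proof}

Now let $W=\ZZ/d\ZZ \wr \symm_n$, and let $\zeta$ be a primitive $d^{th}$ root of
unity. Since $d$ divides $m$, every automorphism of $\QQ[\zeta]$ is the
restriction of some $\sigma$. Write $w=(\pi;k_1,\ldots,k_n)$, with
$\pi \in \symm_n$ and $0 \leq k_i<d$, for the element sending the basis vector
$e_i$ to $\zeta^{k_i}e_{\pi(i)}$. Then
$$
\begin{aligned}
\Des(w)&:=\{i : k_i<k_{i+1}, \text{ or } k_i=k_{i+1}
                 \text{ and } \pi(i)>\pi(i+1)\}, \\
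\fmaj(w)&:=d\sum_{i \in \Des(w)} i+\sum_{i=1}^n k_i.
\end{aligned}
$$
Note that $W^\sigma=W$, and that
\begin{equation}
\label{twisted-inverse}
\sigma(w^{-1})=(\pi^{-1};k'_1,\ldots,k'_n),
\quad \text{where } k'_{\pi(i)} \equiv -sk_i \pmod d.
\end{equation}
The ring $S^W$ consists of the symmetric polynomials in $x_1^d,\ldots,x_n^d$, so
its Hilbert series is $F(q):=\prod_{i=1}^n (1-q^{di})^{-1}$.

Call $b \in \NN^n$ {\it $w$-compatible} if $b_1 \geq \cdots \geq b_n$, with
$b_i>b_{i+1}$ whenever $\pi(i)>\pi(i+1)$, and $b_i \equiv k_i \pmod d$ for all
$i$. Write $b_i=k_i+d\beta_i$ and set $\beta_{n+1}=0$. The inequalities then say
exactly that each difference $\beta_i-\beta_{i+1}$ is nonnegative, and is
positive for $i \in \Des(w)$. As
$\sum_i \beta_i=\sum_i i(\beta_i-\beta_{i+1})$, summing $n$ geometric series gives
\begin{equation}
\label{compatible-gf}
\sum_{w\text{-compatible } b} q^{b_1+\cdots+b_n}=q^{\fmaj(w)}F(q).
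\end{equation}

\begin{proof}[Proof of Theorem~\ref{fmaj-theorem}]
We compute the Hilbert series of $D$ in two ways. Proposition~\ref{free-prop}
gives $D \cong S^W \otimes S^W \otimes (H \otimes H)^\Delta$, so by
\eqref{tensor-hilb},
\begin{equation}
\label{first-count}
\Hilb(D;\,t,q)=F(t)F(q)\, W^\sigma(t,q).
\end{equation}

A monomial $\prod_i x_i^{p_i}y_i^{b_i}$ in $S \otimes S$ is an eigenvector for
the diagonal matrices in $\Delta$, and is fixed by all of them exactly when
\begin{equation}
\label{congruence}
p_i+sb_i \equiv 0 \pmod d \quad \text{for all } i.
\end{equation}
The permutation matrices in $\Delta$ permute the pairs $(p_i,b_i)$. Thus $D$ has
a basis of $\symm_n$-orbit sums, indexed by the $(p,b) \in \NN^n \times \NN^n$
that satisfy \eqref{congruence} and are sorted so that
\begin{equation}
\label{sorted}
b_1 \geq \cdots \geq b_n, \quad \text{and } p_i \geq p_{i+1}
\text{ whenever } b_i=b_{i+1}.
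\end{equation}

Sort $p$ into a weakly decreasing sequence $a$, keeping equal entries in their
original order, and let $\pi(i)$ be the new position of $p_i$. The map
$p \mapsto (\pi,a)$ is a bijection from $\NN^n$ onto the pairs in which
$a \in \NN^n$ is weakly decreasing and $a_j>a_{j+1}$ whenever
$\pi^{-1}(j)>\pi^{-1}(j+1)$; its inverse is given by $p_i=a_{\pi(i)}$.
Let $k_i$ be the residue of $b_i$ modulo $d$, and put $w=(\pi;k_1,\ldots,k_n)$.

Since $p_i \geq p_{i+1}$ if and only if $\pi(i)<\pi(i+1)$, condition
\eqref{sorted} says that $b$ is $w$-compatible. By \eqref{twisted-inverse},
condition \eqref{congruence} says that $a$ is $\sigma(w^{-1})$-compatible.
So the basis is in bijection with all triples $(w,a,b)$ having these two
properties, and \eqref{compatible-gf} gives
$$
\Hilb(D;\,t,q)=F(t)F(q)\sum_{w \in W} q^{\fmaj(w)}\, t^{\fmaj(\sigma(w^{-1}))}.
$$
Comparison with \eqref{first-count} completes the proof.
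\end{proof}

\begin{thebibliography}{99}

\bibitem{AdinRoichman}
R.~M. Adin and Y. Roichman,
The flag major index and group actions on polynomial rings,
{\it European J. Combin.} {\bf 22} (2001), 431--446.

\bibitem{BRS}
H. Barcelo, V. Reiner and D. Stanton,
Bimahonian distributions,
{\it J. London Math. Soc. (2)} {\bf 77} (2008), 627--646; arXiv:math/0703479.

\bibitem{BiagioliZeng}
R. Biagioli and J. Zeng,
Enumerating wreath products via Garsia--Gessel bijections,
{\it European J. Combin.} {\bf 32} (2011), 538--553.

\bibitem{Caselli}
F. Caselli,
Projective reflection groups,
{\it Israel J. Math.} {\bf 185} (2011), 155--187; arXiv:0902.0684.

\bibitem{Chevalley}
C. Chevalley,
Invariants of finite groups generated by reflections,
{\it Amer. J. Math.} {\bf 77} (1955), 778--782.

\bibitem{GarsiaGessel}
A.~M. Garsia and I. Gessel,
Permutation statistics and partitions,
{\it Adv. Math.} {\bf 31} (1979), 288--305.

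\bibitem{Kostant}
B. Kostant,
Lie group representations on polynomial rings,
{\it Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem{McDaniel}
C. McDaniel,
A GKM description of the equivariant coinvariant ring of a pseudo-reflection
group, arXiv:1609.00849.

\bibitem{OhRhoades}
J. Oh and B. Rhoades,
Cyclic sieving and orbit harmonics,
{\it Math. Z.} {\bf 300} (2022), 639--660; arXiv:2010.08074.

\bibitem{RSWebb}
V. Reiner, D. Stanton and P. Webb,
Springer's regular elements over arbitrary fields,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 141} (2006), 209--229.

\bibitem{RSWhite}
V. Reiner, D. Stanton and D. White,
The cyclic sieving phenomenon,
{\it J. Combin. Theory Ser. A} {\bf 108} (2004), 17--50.

\bibitem{Serre}
J.-P. Serre,
{\it Linear Representations of Finite Groups},
Graduate Texts in Mathematics {\bf 42}, Springer, 1977.

\bibitem{ShephardTodd}
G.~C. Shephard and J.~A. Todd,
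Finite unitary reflection groups,
{\it Canad. J. Math.} {\bf 6} (1954), 274--304.

\bibitem{Springer}
T.~A. Springer,
Regular elements of finite reflection groups,
{\it Invent. Math.} {\bf 25} (1974), 159--198.

\bibitem{Steinberg}
R. Steinberg,
Differential equations invariant under finite reflection groups,
{\it Trans. Amer. Math. Soc.} {\bf 112} (1964), 392--400.

\end{thebibliography}

\end{document}
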